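\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\la}{la}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\title{Linear arboricity of multigraphs up to one forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear arboricity of a multigraph is the least number of linear forests into which it decomposes. In 1987, A\"it-Djafer generalised the Linear Arboricity Conjecture by predicting that $\lceil(\Delta+\mu)/2\rceil$ linear forests suffice for maximum degree $\Delta$ and multiplicity $\mu$. For large $\Delta$ and $\mu\le\Delta^{1/100}$, we prove this whenever $\Delta+\mu$ is odd. When $\Delta+\mu$ is even, we prove it after the deletion of a small matching. We also obtain the asymptotically optimal error term $(1+o(1))\mu/2+O(1)$ for all $\mu=o(\Delta)$. The proof is an almost lossless reduction to the recent theorem of Chen, Folz, and Shan on simple graphs. For simple graphs of large even maximum degree, we strengthen that theorem by showing that all paths can be taken to have length $O(\Delta)$.
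\end{abstract}

\section{Introduction}

In 1949, Shannon \cite{Sha} studied the following question about electrical networks.
\begin{quote}
How many colours are needed for the wires of a network if all wires that end at the same device must look different?
\end{quote}
Two devices may be joined by several wires, so this asks for a decomposition of a multigraph into matchings. Vizing \cite{Viz} showed that $\Delta+\mu$ matchings suffice, where $\Delta$ is the maximum degree and the \emph{multiplicity} $\mu$ is the largest number of parallel edges. Thus the additive $1$ in his bound for simple graphs is the price of a single unit of multiplicity. This paper concerns the same phenomenon for decompositions into paths.

\subsection{The Linear Arboricity Conjecture}

A \emph{linear forest} is a forest all of whose components are paths. The \emph{linear arboricity} $\la(G)$ is the least number of linear forests that partition the edges of $G$. Akiyama, Exoo, and Harary \cite{AEH} conjectured that $\la(G)\le\lceil(\Delta+1)/2\rceil$ for simple graphs. Alon \cite{Alon} proved that $\la(G)\le\Delta/2+o(\Delta)$. His error term was reduced by Alon and Spencer \cite{AS}, by Ferber, Fox, and Jain \cite{FFJ}, and by Lang and Postle \cite{LP}, who reached $O(\sqrt\Delta\log^4\Delta)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDG} then proved that $\la(G)\le\Delta/2+O(\log n)$ for simple graphs on $n$ vertices. Very recently, Chen, Folz, and Shan settled all large degrees.

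\begin{theorem}[\cite{CFS}]\label{thm:cfs}
For all sufficiently large $\Delta$, every simple graph of maximum degree at most $\Delta$ satisfies $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{theorem}

All of these bounds are for simple graphs. The full analogue of Vizing's theorem was proposed by A\"it-Djafer \cite{AD}.

\begin{conjecture}\label{conj}
Every multigraph of maximum degree $\Delta$ and multiplicity $\mu$ satisfies $\la(G)\le\lceil(\Delta+\mu)/2\rceil$.
\end{conjecture}

This would be tight. If each edge of $K_n$ is repeated $\mu$ times, then counting edges shows that at least $\mu n/2=(\Delta+\mu)/2$ forests are needed. A\"it-Djafer verified some cases in which $\Delta$ is small or $\mu$ is comparable to $\Delta$, and Wdowinski \cite{Wd} treated $k$-degenerate multigraphs with $\Delta\ge4k-2$. Splitting a multigraph evenly into $\mu$ simple graphs and applying Theorem~\ref{thm:cfs} gives $\Delta/2+O(\mu)$. This loses a constant for each of the $\mu$ parts, and so misses the conjectured error term by a constant factor. Our main result reduces the total loss to at most one forest, and to none when $\Delta+\mu$ is odd.

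\begin{theorem}\label{thm:main}
Let $\Delta$ be sufficiently large and let $1\le\mu\le\Delta^{1/100}$. Every $n$-vertex multigraph $G$ of maximum degree at most $\Delta$ and multiplicity at most $\mu$ satisfies
\[
\la(G)\le\left\lceil\frac{\Delta+\mu+1}{2}\right\rceil .
\]
In particular, Conjecture~\ref{conj} holds in this range if $\Delta+\mu$ is odd. If $\Delta+\mu$ is even, then $G$ decomposes into $(\Delta+\mu)/2$ linear forests and a matching with at most $2\Delta^{-1/100}n$ edges.
\end{theorem}

The example above attains this bound when $\mu$ and $n$ are odd. For larger multiplicities we deduce the following, whose error term has the optimal coefficient of $\mu$ as long as $\mu=o(\Delta)$.

\begin{corollary}\label{cor:all}
Every multigraph of maximum degree $\Delta$ and multiplicity $\mu\ge1$ satisfies
\[
\la(G)\le\frac{\Delta+\mu}{2}+O\bigl(1+\mu\,(\mu/\Delta)^{1/100}\bigr).
\]
\end{corollary}

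These results fall short of Conjecture~\ref{conj}. We have not removed the matching in the even case. Moreover, Theorem~\ref{thm:cfs} is an input to our proof, so we do not settle any of the small degrees that remain open for simple graphs.

\subsection{Linear forests with short paths}

For simple graphs of even maximum degree, we can also strengthen the conclusion of Theorem~\ref{thm:cfs} without using more forests.

\begin{theorem}\label{thm:short}
For all sufficiently large even $\Delta$, every simple graph of maximum degree at most $\Delta$ decomposes into $\Delta/2+1$ linear forests in which every path has at most $96\Delta$ edges.
\end{theorem}

The length is optimal up to a constant factor. A linear forest whose paths have at most $\ell$ edges has at most $n\ell/(\ell+1)$ edges, which forces $\ell\ge\Delta/2$ in any $\Delta$-regular graph. Theorem~\ref{thm:short} confirms the conjecture of Habib and P\'eroche \cite{HP} on linear forests with paths of length at most $\ell$ for large even $\Delta$ and all $\ell\ge96\Delta$.

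\subsection{Proof techniques}

Theorem~\ref{thm:cfs} is most efficient for odd degrees. We would therefore like to split $G$ into $\mu$ simple graphs whose maximum degrees are odd and add up to $\Delta$. This can be impossible, both because of odd components and because a pair of multiplicity $\mu$ must appear in every part.

Instead, we set aside a sparse \emph{reservoir} of edges, oriented so that all its directed cycles are long. We split the other edges into $\mu$ simple graphs. Their degrees are slightly wrong, but we arrange that the errors almost cancel on neighbourhoods in the reservoir. This lets us repair the degrees with reservoir edges, except at a small set of vertices chosen in advance. The rest of the reservoir splits into paths and long cycles. One further linear forest then breaks all these cycles and handles the exceptional vertices of all $\mu$ parts at once.

Several ingredients are borrowed. Forcing long cycles by a random cyclic labelling, and then breaking them with a matching, is Alon's method \cite{Alon,AS}. Rounding one binary digit at a time is a standard device from discrepancy theory \cite{BS}. A special linear forest consisting mostly of single edges also appears in \cite{CFS}.

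Throughout, multigraphs are finite and loopless. A \emph{pair} is a set of two adjacent vertices, and $m(e)$ is the number of edges on the pair $e$. For an edge weighting $x$, we write $d_x(v)$ for the total weight at $v$. We use the symmetric Lov\'asz Local Lemma and the inequalities of Hoeffding and Chernoff \cite{AS}, the last in the following form. If $Z$ is a sum of independent variables in $[0,b]$, and both $\mathbb EZ$ and $t>0$ are at most $N$, then $\mathbb P(|Z-\mathbb EZ|>t)\le2\exp(-t^2/(3bN))$.

\section{Subgraphs with prescribed degrees}\label{sec:tools}

This section provides the tools for the splitting and the repair. The first rounds a weighting so that the degree errors are bounded and nearly cancel on given sets. We round along trails, which may be very long. However, a trail only affects the degrees of its ends, so the Local Lemma still applies.

\begin{lemma}\label{lem:round}
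Let $s$ be sufficiently large, and let $x$ be a real weighting of the edges of a simple graph. Let $\cS$ be a family of vertex sets of size at most $s$, with every vertex in at most $s^2$ of them. Then there is a weighting $\hat x$ with $\hat x(e)\in\{\lfloor x(e)\rfloor,\lceil x(e)\rceil\}$ such that $\eps=d_{\hat x}-d_x$ satisfies
\[
|\eps(v)|\le3\quad\text{for all }v,\qquad\Bigl|\sum_{v\in S}\eps(v)\Bigr|\le2s^{3/5}\quad\text{for all }S\in\cS .
\]
\end{lemma}

\begin{proof}
By an arbitrarily small change to the non-integer weights, we may make all weights dyadic rationals. Suppose that all weights are multiples of $2^{-b}$, where $b\ge1$, and consider the graph of edges whose weight is an odd multiple of $2^{-b}$. By Euler's theorem it decomposes into trails so that each vertex is an end of at most one trail. Here a component without odd degrees forms a single closed trail.

Along each trail, alternately add and subtract $2^{-b}$, choosing the first sign independently and uniformly at random. All weights become multiples of $2^{1-b}$ and stay between the same integers. A trail changes degrees only at its ends, and by at most $2\cdot2^{-b}$ in total. At most $s$ trails end in a given $S\in\cS$. By Hoeffding's inequality, the degree sum of $S$ changes by more than $2^{-b}s^{3/5}$ with probability at most $2\exp(-s^{1/5}/8)$. This event shares a random sign with at most $2s^3$ other such events, so by the Local Lemma we can avoid them all. Repeat for $b-1,\dots,1$ and sum the errors.
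\end{proof}

The second tool realises a degree function whose fluctuations cancel on neighbourhoods. The only errors occur in a prescribed set $X$, and they are all in the same direction.

\begin{lemma}\label{lem:repair}
Let $1\le c\le\phi/4$, $\gamma\ge1/4$, and $0<1000\delta\le\beta\le1/20$. Let $\Gamma$ be a simple bipartite graph, let $X$ and $Y$ be disjoint vertex sets with $N(X)\subseteq Y$, and let $f\colon V(\Gamma)\to\mathbb Z$. Suppose that
\begin{enumerate}[(i)]
\item every vertex has degree $(1\pm\delta/c)\phi$ and at least $\phi/4$ neighbours in $Y$,
\item every vertex of $Y$ has $(\beta\pm\delta)\phi$ neighbours in $X$ and $(\gamma\pm\delta)\phi$ neighbours in $Y$,
\item $|f(v)-c|\le c/4$ and $\bigl|\sum_{u\in N(v)}(f(u)-c)\bigr|\le\delta\phi$ for every vertex $v$.
\end{enumerate}
Then $\Gamma$ has a subgraph in which each $v\notin X$ has degree $f(v)$ and each $v\in X$ has degree $f(v)$ or $f(v)+1$.
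\end{lemma}

\begin{proof}
We construct a weighting $y$, aiming for degree $f$ outside $X$ and $f+1/2$ on $X$. Start with $y(uv)=(f(u)+f(v)-c)/\phi$, which lies between $c/(2\phi)$ and $3c/(2\phi)$. Then
\[
d_y(v)=\frac{f(v)\,d_\Gamma(v)}{\phi}+\frac1\phi\sum_{u\in N(v)}(f(u)-c)=f(v)\pm\frac{9\delta}4 .
\]
Add $1/(2\phi)$ to each edge meeting $X$, and subtract $\beta/(2\gamma\phi)$ from each edge inside $Y$. By (i) and (ii), every degree is now within $3\delta$ of its target.

Next, let each vertex outside $X\cup Y$ correct its degree exactly, by changing all its edges to $Y$ by the same amount. Each such edge changes by at most $12\delta/\phi$, so the errors on $Y$ are now at most $27\delta$. Finally, let each vertex of $Y$ do the same with its edges to $X$. Each of these changes by at most $54\delta/(\beta\phi)$, so the errors on $X$ are at most $3\delta+108\delta/\beta<1/2$.

Since the start, no weight has dropped by more than $1/(10\phi)$ or risen by more than $1/\phi$. Hence $0\le y\le1$. Also $d_y=f$ outside $X$, and $f\le d_y\le f+1$ on $X$. The incidence matrix of $\Gamma$ is totally unimodular, so these constraints have an integer solution.
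\end{proof}

Lastly, we need a way of making many choices disjointly. In the following lemma, families may have repeated members.

\begin{lemma}\label{lem:sdr}
Let $\mathcal C_1,\dots,\mathcal C_r$ be non-empty finite families of sets of size one or two. The \emph{load} of a point is the sum over $j$ of the proportion of members of $\mathcal C_j$ that contain it. If all loads are at most $1/4$, then there are pairwise disjoint sets $C_j\in\mathcal C_j$.
\end{lemma}

\begin{proof}
By the theorem of Aharoni and Haxell \cite{AH}, it suffices that the union of any $t\ge1$ of the families contains more than $2(t-1)$ pairwise disjoint sets. Take a maximal collection of disjoint sets from this union, say with $\nu$ members. Its at most $2\nu$ points meet every set in the union, so their total load is at least $t$. Hence $\nu\ge2t$.
\end{proof}

\section{From multigraphs to simple graphs}

We now carry out the reduction. It does not depend on Theorem~\ref{thm:cfs}.

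\begin{theorem}\label{thm:reduce}
Let $\Delta$ be sufficiently large and let $1\le\mu\le\Delta^{1/100}$. There is an odd integer $a$ with $\Delta/(2\mu)\le a\le\Delta/\mu$ such that every $\Delta$-regular $n$-vertex multigraph $G$ of multiplicity at most $\mu$ decomposes into $\mu$ simple graphs of maximum degree at most $a$ and $\lfloor(\Delta-\mu a)/2\rfloor+1$ linear forests. If $\Delta+\mu$ is even, then one of these linear forests is a matching with at most $2\Delta^{-1/100}n$ edges.
\end{theorem}

Fix such a multigraph $G$ on the vertex set $V$. Put $q=\Delta^{1/100}$, so that $\mu\le q$, and
\[
c=\lceil q^2\rceil,\qquad\phi=q^{14},\qquad\xi=q^{-3},\qquad\sigma=2(\mu+1)\xi,\qquad\alpha=\frac{1-\sigma}2 .
\]
Choose an even integer $p\in[q^{17},q^{17}+2]$ and an odd integer $a$ with $\Delta-\mu a\in[2q^{16},2q^{16}+2\mu]$. Write $\Delta-\mu a=2k+\iota$ with $k\in\mathbb Z$ and $\iota\in\{0,1\}$. Then $\iota$ is the parity of $\Delta+\mu$. Finally, put
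\[
\beta=\xi/\alpha,\qquad\gamma=1/2-\sigma/\alpha,\qquad D=\alpha\Delta/p .
\]
Note that $\sigma\le4q^{-2}$ and $D=(1/2+o(1))q^{83}$.

We will give every vertex a \emph{label} in $\mathbb Z_p$ and a \emph{kind}. The possible kinds are $A$, $B$, and $(i,+)$ and $(i,-)$ for $0\le i\le\mu$. Let $X$ be the set of vertices whose kind is neither $A$ nor $B$. These will be the exceptional vertices. The purpose of $A$ and $B$ is to keep them apart on directed paths, so that every cycle can be broken away from $X$.

We identify an oriented sub-multigraph of $G$ with the bipartite multigraph on $V^+\cup V^-$ that has an edge $u^+v^-$ for each arc from $u$ to $v$. In this bipartite multigraph, let
\begin{align*}
X_i&=\{v^+:v\text{ has kind }(i,+)\}\cup\{v^-:v\text{ has kind }(i,-)\},\\
Y&=\{v^+:v\text{ has kind }B\}\cup\{v^-:v\text{ has kind }A\}.
\end{align*}

\begin{lemma}\label{lem:random}
We can choose labels, kinds, and oriented sub-multigraphs $\Phi\subseteq L$ of $G$, where $\Phi$ is an edge-disjoint union of simple graphs $\Phi_0,\dots,\Phi_\mu$, with the following properties.
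\begin{enumerate}[(P1)]
\item Each of $L$ and $\Phi$ contains all or none of the edges on each pair. Every arc of $L$ increases the label by one. Arcs starting in $X$ end in kind $A$, and arcs ending in $X$ start in kind $B$.
\item Every vertex has at most $2\sigma\Delta$ edges of $G$ to $X$.
\item In $\Phi_i$, every $x\in V^+\cup V^-$ has degree $\phi\pm q^8$ and at least $\phi/4$ neighbours in $Y$. Every $x\in Y$ has $\beta\phi\pm q^8$ neighbours in $X_i$ and $\gamma\phi\pm q^8$ neighbours in $Y$.
\item Every $x\in V^+\cup V^-$ satisfies $d_L(x)=(1\pm q^{-30})D$ and
\[
\Bigl|\sum_{y\in N_L(x)}m(xy)\bigl(d_\Phi(y)-(\mu+1)\phi\bigr)\Bigr|\le q^{-10}D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All random choices below are independent. Give each vertex a uniformly random label. Give it each of the kinds $A$ and $B$ with probability $\alpha$, and each other kind with probability $\xi$. If the label of $v$ is one more than that of a neighbour $u$, put all edges on $uv$ into $L$, oriented from $u$ to $v$, with the following probability.
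\[
\begin{array}{c|ccc}
 &v\text{ of kind }A&v\text{ of kind }B&v\in X\\\hline
u\text{ of kind }A&1/2&1/2&0\\
u\text{ of kind }B&\gamma&1/2&1\\
u\in X&1&0&0
\end{array}
\]
With weights $(\alpha,\alpha,\sigma)$, every row and every column sums to $\alpha$. Thus, given the label and kind of $v$, each $x\in\{v^+,v^-\}$ has expected degree $D$, and its expected number of edges to $Y$ is at least $\gamma D$. If $x\in Y$, then its expected numbers of edges to $X_i$ and to $Y$ are exactly $\beta D$ and $\gamma D$.

Under this conditioning, each of these counts is a sum of independent variables in $[0,q]$. It deviates from its mean by more than $q^{50}$ with probability at most $e^{-q}$. The same bound holds for the failure of (P2) at a vertex. Each of these events shares random choices with $\Delta^{O(1)}$ others, so the Local Lemma avoids them all. Fix such an outcome. It satisfies the first part of (P4).

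Now put each pair $e$ of $L$ into $\Phi$ with probability $(\mu+1)\phi/D$. If it is chosen, give one of its edges to $\Phi_i$ for each $i$ in a uniformly random $m(e)$-element subset of $\{0,\dots,\mu\}$. Then $e$ appears in $\Phi_i$ with probability $m(e)\phi/D$. So the mean of each count in (P3) is $\phi/D$ times the corresponding count in $L$. Since $q^{50}\phi/D<1$, Chernoff's bound with $t=q^8/2$ shows that each requirement in (P3) fails with probability at most $e^{-q}$.

The sum in (P4) has mean $O(q^{-15})D$. Up to a constant, it is a sum of independent variables in $[0,q^2]$ with total mean $O(q^{15})D$. It therefore deviates from its mean by more than $q^{-11}D$ with probability at most $e^{-q}$. Again each event shares random choices with $\Delta^{O(1)}$ others, and the Local Lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Apply Lemma~\ref{lem:random}. Let $\cS$ consist of all in- and out-neighbourhoods in $\Phi_0,\dots,\Phi_\mu$, viewed as subsets of $V$. For $g\colon V\to\mathbb R$, define the norm
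\[
\|g\|=\max\Bigl\{\max_{v\in V}|g(v)|,\ q^{-9}\max_{S\in\cS}\Bigl|\sum_{v\in S}g(v)\Bigr|\Bigr\}.
\]
By (P3), the family $\cS$ satisfies the assumptions of Lemma~\ref{lem:round} with $s=\lceil2\phi\rceil$. As $2s^{3/5}\le q^9$, the errors in that lemma have norm at most $3$.

\textbf{Step 1: the reservoir.}
Let $f_0(v^+)=\iota$ if the label of $v$ is even, let $f_0(v^-)=\iota$ if it is odd, and let $f_0$ be zero elsewhere. Put $w=k+\mu c+f_0$. Then $w$ takes the same value at both ends of each edge of $L$, and
\begin{equation}\label{eq:w}
w(v^+)+w(v^-)=\Delta-\mu(a-2c).
\end{equation}
We extend $\Phi$ to a multigraph whose degrees are close to $w$. Give each pair $xy$ of $L-\Phi$ the weight
\[
\frac{m(xy)}D\bigl(w(x)+(\mu+1)\phi-d_\Phi(x)-d_\Phi(y)\bigr).
\]
This is symmetric in $x$ and $y$. The bracket is $(1+o(1))q^{16}$, so the weight lies in $[0,1]$. By (P4), the sum of this expression over all $y\in N_L(x)$ is $w(x)-d_\Phi(x)\pm2q^{-10}$, and the pairs of $\Phi$ contribute only $O(q^{31}/D)$ to it. So the total weight at $x$ is $w(x)-d_\Phi(x)\pm q^{-9}$.

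Round these weights by Lemma~\ref{lem:round}, using the copies of $\cS$ in both $V^+$ and $V^-$. Let $W$ consist of $\Phi$ and one edge from each pair that is rounded to $1$. Then
\[
d_W(v^+)=w(v^+)+\eps^+(v),\qquad d_W(v^-)=w(v^-)+\eps^-(v),
\]
where $\eps^+$ and $\eps^-$ are integer-valued and have norm at most $4$.

\textbf{Step 2: splitting the other edges.}
Let $R_\mu=G-W$. For $j=\mu,\dots,1$, suppose that $R_j$ has multiplicity at most $j$. Weight each pair by its multiplicity in $R_j$ divided by $j$, and apply Lemma~\ref{lem:round} with $\cS$. Let $G_j$ consist of one edge of $R_j$ from each pair that is rounded to $1$. Every pair of multiplicity $j$ is among these, so $R_{j-1}=R_j-G_j$ has multiplicity at most $j-1$. This decomposes $G-W$ into simple graphs $G_1,\dots,G_\mu$.

We have $d_{G_j}=d_{R_j}/j+\eps_j$ with $\|\eps_j\|\le3$, and hence $d_{R_{j-1}}/(j-1)=d_{R_j}/j-\eps_j/(j-1)$ for $j\ge2$. By \eqref{eq:w}, we also have $d_{R_\mu}=\mu(a-2c)-\eps^+-\eps^-$. It follows that
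\begin{equation}\label{eq:split}
\|d_{G_i}-(a-2c)\|=O(q)\qquad\text{for }1\le i\le\mu .
\end{equation}

\textbf{Step 3: repairing the degrees.}
Let $f_1(v^-)=c+\eps^-(v)$, and let $f_i(v^-)=c$ for $2\le i\le\mu$. For $1\le i\le\mu$, let
\[
f_i(v^+)=a-d_{G_i}(v)-f_i(v^-).
\]
We claim that
\begin{equation}\label{eq:sum}
\sum_{i=0}^\mu f_i(x)=d_W(x)-k\qquad\text{for all }x\in V^+\cup V^-.
\end{equation}
For $x=v^-$ this is immediate. For $x=v^+$ it then follows from
\[
\sum_{i=0}^\mu\bigl(f_i(v^+)+f_i(v^-)\bigr)=\iota+\mu a-d_{G-W}(v)=d_W(v^+)+d_W(v^-)-2k .
\]

Let $1\le i\le\mu$. By \eqref{eq:split}, $f_i-c$ is $O(q)$ at each vertex, and its sum over any neighbourhood in $\Phi_i$ is $O(q^{10})$. Together with (P1) and (P3), this verifies the assumptions of Lemma~\ref{lem:repair} for $\Phi_i$, $X_i$, $Y$, and $f_i$, with $\delta=q^{-7/2}$. Let $J_i\subseteq\Phi_i$ be the resulting subgraph. By (P1), $G_i$ has no edge parallel to an edge of $\Phi$, so $H_i=G_i\cup J_i$ is simple. All its degrees equal $a$, except that vertices of kind $(i,\pm)$ may have degree $a+1$.

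If $\iota=0$, let $M$ be the graph on $V$ with no edges. If $\iota=1$, apply Lemma~\ref{lem:repair} to the union of those components of the bipartite graph $\Phi_0$ on which $f_0=1$, with the exceptional set $X_0$ and with $1$ in place of both $f$ and $c$. Let $M$ be the resulting subgraph, viewed on $V$. Its degrees equal $1$, except that vertices of kind $(0,\pm)$ may have degree $2$, and no two of those are adjacent. In both cases, each component of $M$ is a path on at most three vertices with labels in some set $\{2j,2j+1\}$.

By \eqref{eq:sum}, all in- and out-degrees of $W-M-J_1-\dots-J_\mu$ are at most $k$. By K\H{o}nig's edge colouring theorem, it decomposes into $F_1,\dots,F_k$, each a vertex-disjoint union of directed paths and directed cycles. By (P1), each cycle has length at least $p$.

\textbf{Step 4: the last linear forest.}
It remains to remove one edge from each cycle of each $F_j$, and one edge of $G_i$ at each vertex of kind $(i,\pm)$ with $i\ge1$, so that these edges form a linear forest together with $M$. We use Lemma~\ref{lem:sdr}, with the components of $M$ as points.

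Call an arc of a cycle \emph{free} if it starts at an odd label and has no end in $X$. The ends of a free arc lie in different components of $M$. By (P1), any six consecutive vertices of a cycle include at most two vertices of $X$, so each cycle has at least $p/7$ free arcs. For each cycle, form the family that contains, for each free arc, the set of the two components that it joins.

Now let $v$ have kind $(i,\pm)$ with $i\ge1$. By (P2) and \eqref{eq:split}, it has at least $\Delta/(2\mu)$ neighbours in $G_i$ outside $X$. Form two identical families that contain, for each such neighbour, the singleton consisting of its component.

Each vertex lies on at most $k$ free arcs and has at most $2\sigma\Delta$ neighbours in $X$. So the load of a component is at most
\[
3\Bigl(\frac{7k}p+2\cdot2\sigma\Delta\cdot\frac{2\mu}\Delta\Bigr)=O(1/q).
\]
Lemma~\ref{lem:sdr} gives a free arc on each cycle, and two $G_i$-neighbours $u_v,u_v'\notin X$ for each such $v$, so that no component of $M$ is used twice.

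Move the chosen arcs to $M$. Each joins ends of two different components, so we obtain a linear forest. Then consider the vertices $v$ one at a time. When it is the turn of $v$, each of $v,u_v,u'_v$ still has degree at most one in the current linear forest. At most one of $u_v$ and $u'_v$ lies on the same path as $v$. Move the edge of $G_i$ from $v$ to one that does not into the linear forest.

Call the final linear forest $F_0$. Now $F_0,\dots,F_k$ are linear forests and each $H_i$ has maximum degree at most $a$. If $\iota=0$, then $F_0$ is a matching. By (P2) we have $|X|\le2\sigma n$, so this matching has at most $|X|+kn/p\le2n/q$ edges.
\end{proof}

\section{Linear arboricity up to one forest}

We can now prove the results from the introduction. Given a multigraph of maximum degree at most $\Delta$, take two copies and join the two copies of each vertex of degree less than $\Delta$ by an edge. Repeating this gives a $\Delta$-regular multigraph. It has no new parallel edges, and its vertex set is partitioned into copies of the original multigraph.

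\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make $G$ regular as above and apply Theorem~\ref{thm:reduce}. Since $a$ is large and odd, Theorem~\ref{thm:cfs} decomposes each of the simple graphs into $(a+1)/2$ linear forests. The total number of linear forests is
\[
\frac{\mu(a+1)}2+\left\lfloor\frac{\Delta-\mu a}2\right\rfloor+1=\left\lceil\frac{\Delta+\mu+1}2\right\rceil .
\]
Restrict them to a copy of $G$. If $\Delta+\mu$ is even, choose the copy containing the fewest edges of the matching.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $d=\Delta/\mu$. If $d$ is bounded, the claim follows from $\la(G)\le2\Delta$. So let $d$ be large, and put $N=\lceil\mu/\lfloor d^{1/100}\rfloor\rceil\le\mu$. Orient $G$ so that parallel edges have the same direction, and view it as a bipartite multigraph on $V^+\cup V^-$.

De Werra \cite{dW} showed that the edges of a bipartite multigraph can be coloured with $N$ colours so that, at each vertex and on each pair, the numbers of edges of any two colours differ by at most one. Each colour class of $G$ then has maximum degree at most $\Delta'=\lfloor\Delta/N\rfloor+2\ge d$ and multiplicity at most $\mu'=\lceil\mu/N\rceil\le d^{1/100}$. By Theorem~\ref{thm:main},
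\[
\la(G)\le N\Bigl(\frac{\Delta'+\mu'}2+1\Bigr)\le\frac{\Delta+\mu}2+\frac{5N}2,
\]
and $N=O(1+\mu d^{-1/100})$.
\end{proof}

For simple graphs no reservoir is needed. The exceptional vertices can then be placed so far apart that the last linear forest has room to cut every long path.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume that $G$ is $\Delta$-regular. By the Gallai--Edmonds theorem \cite[Theorem 2.2.3]{Die}, there is a set $S$ such that every component of $G-S$ is factor-critical and $S$ can be matched to distinct components. Call a component \emph{heavy} if it sends at least $\Delta$ edges to $S$. By Hall's theorem, the heavy components can be matched into $S$. By the Mendelsohn--Dulmage theorem, one matching between $S$ and the components covers both $S$ and all heavy components. Using factor-criticality, extend it to a perfect matching of $S$ together with the covered components.

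Let $K$ be an uncovered component. A set of $t$ vertices with $1\le t\le\Delta$ sends out at least $t(\Delta+1-t)\ge\Delta$ edges, so $|K|>\Delta$. Hence some $z_K\in K$ has no neighbour in $S$. Choose a neighbour $y$ of $z_K$, and add the edge $yz_K$ together with a perfect matching of $K-y$. Doing this for every such $K$ gives a spanning linear forest $M$ whose paths have one or two edges, and whose internal vertices are the vertices $z_K$. By Theorem~\ref{thm:cfs}, $G-M$ decomposes into $\Delta/2$ linear forests.

Call an edge of $G-M$ \emph{usable} if it joins ends of different paths of $M$. Every other edge lies inside an uncovered component $K$, and it either contains $z_K$ or joins the two $M$-neighbours of $z_K$. A path contains at most three such edges for each $K$. So among any four consecutive edges of a path, one is usable.

Divide each path of the $\Delta/2$ forests into segments of $48\Delta$ edges and a shorter remainder. Each segment has at least $12\Delta$ usable edges, and each component of $M$ meets at most $3\Delta$ edges. By Lemma~\ref{lem:sdr}, we can choose a usable edge from every segment so that no component of $M$ meets two of them. Move these edges to $M$. The paths of $M$ now have at most five edges, and all other paths have at most $96\Delta$ edges.
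\end{proof}

\section{Open problems}

The first remaining step towards Conjecture~\ref{conj} is to remove the matching from Theorem~\ref{thm:main}. A regular multigraph with $(\Delta+\mu)/2$ spanning linear forests has exactly $\mu$ path ends at each vertex. Each of our $\mu$ applications of Theorem~\ref{thm:cfs} uses up one of these ends, which leaves none for the reservoir. The following is a natural test case.

\begin{problem}
Let $d$ be large and even. Does the multigraph obtained by doubling every edge of a $d$-regular simple graph decompose into $d+1$ linear forests?
\end{problem}

The same shortage of path ends prevents us from extending Theorem~\ref{thm:short} to odd degrees without an extra forest.

\begin{problem}
For large odd $\Delta$, does every simple graph of maximum degree $\Delta$ decompose into $(\Delta+1)/2$ linear forests whose paths have $O(\Delta)$ edges?
\end{problem}

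Finally, our results say nothing new when $\Delta/\mu$ is bounded. This range includes all the remaining cases of the Linear Arboricity Conjecture for simple graphs.

\end{document}
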